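\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MCM}{MCM}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
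\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Plane curves, minuscule varieties and the Sato Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider plane curve singularities whose quotient by a finite subgroup of $\SL_2(\C)$ is smooth. Their categories of equivariant MCM modules categorify precisely the simply laced minuscule flag varieties, and the cyclic groups give the Grassmannian categories of Jensen--King--Su. It follows that the cluster structures on even quadrics, spinor varieties, the Cayley plane and the Freudenthal variety have a cyclic shift and a periodic twist. Replacing the finite group by a maximal torus or its normaliser, and the curve by the whole plane, we obtain categorifications of the Sato Grassmannian and of its orthogonal analogue.
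\end{abstract}

\maketitle

\section{Introduction}

The cluster structure on a Grassmannian is governed by a plane curve with a cyclic symmetry. In this paper we show that this is the type $A$ case of a McKay correspondence, which also covers types $D$ and $E$ and extends to the Sato Grassmannian.

Scott \cite{Sco06} proved that the homogeneous coordinate ring of $\Gr(k,n)$ is a cluster algebra. Jensen, King and Su \cite{JKS16} categorified it by the $\mu_n$-equivariant maximal Cohen--Macaulay (MCM) modules over the curve $x^k=y^{n-k}$. Degree becomes rank in their model, and the Pl\"ucker coordinates become the modules of rank one. The curve also accounts for the symmetries of the cluster algebra. Tensoring with a character gives the cyclic shift, and the periodicity of resolutions over a hypersurface gives the periodicity of the twist, cf.\ \cite{MS16}.

For other Dynkin types, Geiss, Leclerc and Schr\"oer \cite{GLS08} constructed cluster structures on partial flag varieties using preprojective algebras. Their categories omit some frozen variables, which were supplied by Demonet and Iyama \cite{DI16} using Cohen--Macaulay modules over orders. That construction does not produce a hypersurface or a cyclic symmetry, and leaves open whether the plane curve has a counterpart outside of type $A$.

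In another direction, August, Cheung, Faber, Gratz and Schroll \cite{ACFGS} let $n$ tend to infinity with $k$ fixed. They work with graded modules over $\C[x,y]/(x^k)$, where $x$ and $y$ have opposite degrees. If both $k$ and $n-k$ tend to infinity, one arrives at the Sato Grassmannian, whose Pl\"ucker relations form the KP hierarchy. Gratz and Korff \cite{GK25} proved that its coordinate ring is a cluster algebra of infinite rank. As far as we know, no categorification of it has been given.

We answer both questions with one construction. To say what we prove, let $X$ be a minuscule flag variety, with homogeneous coordinate ring $\C[X]$. We say that an exact category $\cC$, equipped with a rank function, \emph{categorifies} $X$ if there is a map $\Psi$ from its objects to $\C[X]$ with the following properties.
\begin{enumerate}
\item It is a cluster character, it sends rank to degree, and its values span $\C[X]$.
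\item It is a bijection from the objects of rank one to the Pl\"ucker coordinates.
\item It sends a cluster tilting subcategory $\cT$ to the initial cluster of a cluster algebra $\cA\subseteq\C[X]$, and it is a bijection from the rigid objects reachable from $\cT$ to the cluster monomials.
\end{enumerate}

\begin{theorem}[Proposition \ref{P:curves}, Theorems \ref{T:character}, \ref{T:mutation}]\label{T:A}
Let $G\subset\SL_2(\C)$ be finite and non-trivial, and let $R=\C[[x,y]]/(f)$ be a $G$-stable curve such that $R^G$ is regular. Then the Frobenius category $\MCM^G R$ categorifies a minuscule flag variety of the McKay type of $G$. Every simply laced minuscule flag variety occurs.
\end{theorem}

For example, the vertices of a tetrahedron in $\mathbb{P}^1$ give four lines in the plane, and these categorify the Cayley plane. The six lines given by an octahedron categorify the Freudenthal variety. The full list is in Table \ref{table}. As in type $A$, the curve forces symmetries which are not apparent from the preprojective algebra.

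\begin{theorem}[Theorem \ref{T:symmetry}]\label{T:B}
In the setting of Theorem \ref{T:A}, let $d$ be the order of the character by which $G$ acts on $f$. Then $\C[X]$ has a graded automorphism of order $d$ which permutes the clusters of $\cA$. Up to frozen variables, the twist has order dividing $2d$.
\end{theorem}

Thus the order of the twist divides $6$ in type $E_6$, and divides $4$ in type $E_7$. For spinor varieties it divides $8$, whatever the rank.

The diagonal torus of $\SL_2(\C)$ acts on $x$ and $y$ with weights $1$ and $-1$. It is the limit of the cyclic groups, and its normaliser is the limit of the binary dihedral groups. The equation of the curve disappears in these limits, and MCM modules are replaced by submodules of finite codimension in free modules over the plane.

\begin{theorem}[Theorems \ref{T:character}, \ref{T:mutation}, Corollary \ref{C:Sato}]\label{T:C}
For the diagonal torus, the category $\cC$ of Definition \ref{D:infinite} categorifies the Sato Grassmannian. The ideals $(x^a,y^b)$ generate a cluster tilting subcategory, and $\cA=\C[X]$ is the cluster algebra of Gratz and Korff. For the normaliser of the torus, $\cC$ categorifies the orthogonal Sato Grassmannian.
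\end{theorem}

The proofs compare $\cC$ with modules over a preprojective algebra, and then rely on \cite{BIRS,GLS08,GLS11,GLS12}. For $\mu_n$ this comparison is due to \cite{JKS16}, and its form for general orders is due to \cite{DI16}. Viewing equivariant torsion free modules as framed representations goes back to Nakajima's quiver varieties \cite{Nak94}.

We note two limits of the results. In types $D$ and $E$ we show only that $\cA$ and $\C[X]$ agree after inverting one frozen variable. Also, the categories in Theorem \ref{T:C} are not Frobenius, although they are increasing unions of Frobenius categories stably equivalent to those in Theorem \ref{T:A}.

\section{Subgroups of $\SL_2$ and their curves}\label{S:curves}

We treat two cases side by side. In the \emph{finite case}, $G$ is a non-trivial finite subgroup of $\SL_2(\C)$ and $S=\C[[x,y]]$. In the \emph{infinite case}, $G$ is the diagonal torus $\bT$ or its normaliser $\bD$, and
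\[
S=\C[[t]][x,y]/(xy-t).
\]
A $\bT$-equivariant module is a $\Z$-graded module, where $\deg x=1$ and $\deg y=-1$. A $\bD$-equivariant module has, in addition, a compatible action of the element $x\mapsto y$, $y\mapsto -x$. All modules are finitely generated, and all modules and maps are $G$-equivariant.

\subsection{Finite dimensional modules}

The vertices $j$ of the McKay graph index the irreducible representations $L_j$ of $G$, which we regard as modules annihilated by $\fm=(x,y)$. In the finite case, let $\Delta$ be the Dynkin diagram left by deleting the trivial representation. In the infinite case, let $\Delta$ be the whole McKay graph, which is $A_\infty^\infty$ for $\bT$ and $D_\infty$ for $\bD$.

Let $\cN$ be the category of finite dimensional $S$-modules whose composition factors lie in $\Delta$. For a finite connected subgraph $\Gamma\subseteq\Delta$, the modules supported on $\Gamma$ form the category $\md\Pi_\Gamma$, where $\Pi_\Gamma$ is the preprojective algebra. For finite $G$ this is \cite[Theorem 0.1]{CBH98}. The infinite case follows by restricting to a sufficiently large cyclic or binary dihedral subgroup. In the finite case $\Pi_\Delta$ is finite dimensional, so every $S$-module without invariants belongs to $\cN$.

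If $N,N'\in\cN$ have dimension vectors $v,v'$, then by \cite[Lemma 1]{CB00}
\begin{equation}\label{eq:CB}
\dim\Ext^1(N,N')=\dim\Hom(N,N')+\dim\Hom(N',N)-(v,v'),
\end{equation}
where the form is given by the Cartan matrix. Moreover, $\Ext^1(N,N')$ is naturally dual to $\Ext^1(N',N)$, see \cite{GLS07}.

\subsection{Curves with smooth quotient}

Let $G$ be finite, let $0\neq f\in\fm$ be a semi-invariant with character $\chi$, and put $R=S/(f)$. We say that $R$ has \emph{smooth quotient} if $Z=R^G$ is a discrete valuation ring. Recall that the minuscule vertices of $\Delta$ are exactly the non-trivial one dimensional representations of $G$.

\begin{proposition}\label{P:curves}
If $R$ has smooth quotient, then $\chi$ is non-trivial and $\Hom_Z(R,Z)\cong R\otimes\chi^{-1}$. Conversely, every non-trivial linear character of $G$ is the character of a curve with smooth quotient.
\end{proposition}

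\begin{proof}
If $\chi$ were trivial, then $Z=S^G/(f)$ and so $S^G$ would be regular, which it is not.

Lift a uniformiser of $Z$ to $t\in S^G$. The socle of the complete intersection $R/tR=S/(f,t)$ is spanned by the Jacobian determinant of $(f,t)$, which has character $\chi$ because $G\subset\SL_2(\C)$. The reduction of $\Hom_Z(R,Z)$ modulo $t$ is the vector space dual of $R/tR$. Hence $\Hom_Z(R,Z)$ is generated by one element, of character $\chi^{-1}$. The resulting surjection from $R\otimes\chi^{-1}$ is an isomorphism, since both sides are free of the same rank over $Z$.

The converse is given by Table \ref{table}, which is verified in Appendix \ref{A:table}.
\end{proof}

\begin{table}[ht]
\small
\begin{tabular}{l|l|l|l|l}
$G$ & $f$ & $\Delta$ & $X$ & order $d$ of $\chi$\\ \hline
cyclic, order $n$ & $x^k-y^{n-k}$ & $A_{n-1}$ & $\Gr(k,n)$ & $n/\gcd(k,n)$\\
binary dihedral, order $4m$ & $xy$ & $D_{m+2}$ & quadric & $2$\\
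binary dihedral, order $4m$ & $x^m\pm(\sqrt{-1}\,y)^m$ & $D_{m+2}$ & spinor variety & $4/\gcd(m,2)$\\
binary tetrahedral & $x^4\pm2\sqrt{-3}\,x^2y^2+y^4$ & $E_6$ & Cayley plane & $3$\\
binary octahedral & $xy(x^4-y^4)$ & $E_7$ & Freudenthal variety & $2$
\end{tabular}
\medskip
\caption{Curves with smooth quotient and their flag varieties.}\label{table}
\end{table}

In the finite case we now fix a curve $R$ with smooth quotient. We put $\cC=\MCM^G R$ and $P=R\otimes\chi^{-1}$, and we write $i$ for the vertex $\chi^{-1}$ of $\Delta$.

\subsection{The categories of infinite rank}

In the infinite case we put $R=P=S$, and we write $i$ for the vertex of the trivial representation. Again $Z=R^G$ is a complete discrete valuation ring, namely $\C[[t]]$ or $\C[[t^2]]$.

\begin{dfn}\label{D:infinite}
For $G=\bT$ or $\bD$, let $\cC$ be the category of $S$-modules isomorphic to a submodule of finite codimension in some $S^n$. A \emph{conflation} is a short exact sequence of modules whose three terms lie in $\cC$.
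\end{dfn}

Here the basis vectors of $S^n$ are invariant, so no degree shifts are allowed. The category $\cC$ is not closed under extensions of modules, as the Koszul resolution of $\fm$ shows. We will see in Lemma \ref{L:hull} that it is nevertheless exact.

\section{Equivalences of categories}\label{S:equivalences}

In both cases, let $\cF\subseteq\cN$ consist of the modules whose top is a direct sum of copies of $L_i$. It is closed under quotients and extensions. For $N\in\cN$ we have
\begin{equation}\label{eq:P}
\Hom_S(P,N)=\Hom_G(L_i,N).
\end{equation}
In the infinite case this is clear. In the finite case, $f\otimes1\in S\otimes\chi^{-1}$ is invariant, and so it is killed by every map to $N$. It follows that $\Hom(P,-)$ is exact on $\cN$, and that $\cF$ consists of the objects of $\cN$ which are quotients of some $P^n$.

\subsection{Hulls}

Let $\cE$ be the category of surjections $P^n\to N$ with $N\in\cF$, whose morphisms are commutative squares. Since $P$ is projective over $R$, the category $\cE$ is closed under extensions in the abelian category of morphisms of $R$-modules. It is therefore exact.

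\begin{lemma}\label{L:hull}
Taking kernels is an equivalence $\cE\to\cC$. It identifies the conflations of $\cE$ with the short exact sequences of modules in $\cC$.
\end{lemma}

\begin{proof}
The functor is exact by the snake lemma. It is faithful because $\Hom(N,P)=0$ for $N\in\cN$.

In the finite case, take $M\in\cC$. The $Z$-module $M^G$ is free, say of rank $n$, so $M^+=\Hom_Z(R,M^G)$ is isomorphic to $P^n$ by Proposition \ref{P:curves}. The functor $(-)^+$ is exact. Writing $e$ for the Reynolds operator, we have a natural map
\[
M\to M^+,\qquad m\mapsto(r\mapsto e(rm)).
\]
It is bijective on invariants, so its kernel and cokernel lie in $\cN$. The kernel then vanishes, since $M$ is MCM. For $M=P$ the map is multiplication by a unit of $Z$. If $M$ is the kernel of an object $P^n\to N$ of $\cE$, then $M^G=(P^n)^G$, and hence $M^+=P^n$. Thus $M\mapsto(M^+\to M^+/M)$ is an exact quasi-inverse.

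In the infinite case the functor is dense by definition. It is full because $x,y$ is a regular sequence, which gives $\Ext^1(N,S)=0$ for $N\in\cN$. A short exact sequence in $\cC$ therefore extends to a complex $0\to S^a\to S^b\to S^c\to0$, given by matrices over $Z$. This complex becomes exact after inverting $x$. As $S[x^{-1}]=\C[[t]][x^{\pm1}]$ is faithfully flat over $Z$, it is split exact. The snake lemma now gives a conflation in $\cE$.
\end{proof}

If $M\in\cC$ corresponds to $P^n\to N$, we write
\[
M^+=P^n,\qquad \pi M=N,\qquad \rk M=n.
\]
The morphism spaces of $\cC$ are finitely generated over $Z$ and idempotents split, so $\cC$ is Krull--Schmidt. Every surjection $P^n\to N$ is the direct sum of a minimal one and of copies of $P\to0$. Hence the multiplicity of $P$ as a summand of $M$ is
\begin{equation}\label{eq:mult}
[M:P]=\rk M-\dim\tp\pi M.
\end{equation}

\subsection{$\cC$ and the preprojective algebra}

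The finite case of the next statement is dual to an instance of \cite[Theorem B]{DI16}. We give an argument covering both cases.

\begin{theorem}\label{T:equivalence}
The exact functor $\pi$ induces an equivalence $\cC/[P]\cong\cF$, and isomorphisms
\[
\Ext^1_\cC(M,M')\cong\Ext^1(\pi M,\pi M').
\]
In particular, $\Ext^1_\cC(M,M')$ is finite dimensional and naturally dual to $\Ext^1_\cC(M',M)$.
\end{theorem}

\begin{proof}
The functor is dense, and it is full because $P$ is projective. If $\pi g=0$ for $g\colon M\to M'$, then $g^+$ has image in $M'$, so $g$ factors through $M^+\in\add P$. Since $\pi P=0$, this proves the equivalence.

Take an extension $0\to\pi M'\to N\to\pi M\to0$. By \eqref{eq:P}, the map $M^+\to\pi M$ lifts to $N$. The resulting surjection $M'^+\oplus M^+\to N$ is the middle term of a conflation in $\cE$ which lifts the extension. So the map on $\Ext^1$ is surjective.

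Now let $M'\to E\to M$ be a conflation such that $\pi E\to\pi M$ has a section. Choose any section of $E^+\to M^+$. The two sections give two maps $M^+\to\pi E$, whose difference lands in $\pi M'$ and therefore lifts to $M'^+$. Correcting the second section by this lift makes the two compatible. The conflation then splits in $\cE$, and so the map on $\Ext^1$ is injective.
\end{proof}

\subsection{Frobenius subcategories}

Fix finite connected subgraphs $\Delta_1\subseteq\Delta_2\subseteq\cdots$ containing $i$, with union $\Delta$. In the finite case take $\Delta_m=\Delta$, and for $\bD$ take each $\Delta_m$ of type $D$. Then $i$ is minuscule in every $\Delta_m$. Put
\[
\Pi_m=\Pi_{\Delta_m},\qquad \cF_m=\cF\cap\md\Pi_m,\qquad \cC_m=\pi^{-1}(\cF_m).
\]
The category $\cF_m$ is dual to the category $\operatorname{Sub}Q_i$ of \cite{GLS08}, and so it is Frobenius.

\begin{cor}\label{C:stable}
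The category $\cC_m$ is Frobenius, and $\pi$ induces a triangle equivalence $\underline{\cC}_m\cong\underline{\cF}_m$.
\end{cor}

\begin{proof}
By Theorem \ref{T:equivalence}, $\pi$ preserves and reflects projectivity and injectivity, and conflations lift with prescribed end terms. So $\cC_m$ is Frobenius. The induced triangle functor is full and dense. If $\pi g$ factors through a projective $\pi Q$, then $g$ is the sum of a map factoring through $Q$ and a map factoring through $\add P$. Hence the functor is also faithful.
\end{proof}

The category $\cF_m$ depends only on the pair $(\Delta_m,i)$. In the infinite case, each $\cC_m$ is therefore stably equivalent to the category of a curve in Table \ref{table}.

\section{Pl\"ucker coordinates and cluster tilting}\label{S:ct}

\subsection{The coordinate ring}

Let $\mathfrak g$ be the Lie algebra of type $\Delta$, understood as a direct limit if $\Delta$ is infinite. Let $F_j$ be the Chevalley generators of $\fn^-$, let $\omega$ be the fundamental weight at $i$, and let $V(n\omega)$ be the irreducible module of highest weight $n\omega$. The corresponding flag variety $X$ has homogeneous coordinate ring
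\[
\C[X]=\bigoplus_{n\geq0}V(n\omega)^*,
\]
where duals are taken weight by weight. The weight spaces of $V(\omega)^*$ are one dimensional, and are spanned by the \emph{Pl\"ucker coordinates}. For $\bT$, this is the coordinate ring of the Sato Grassmannian, with coordinates $p_\lambda$ indexed by all partitions. For $\bD$, it is that of the orthogonal Sato Grassmannian, the limit of the spinor varieties.

The graded dual $U(\fn^-)^*$ is a polynomial ring, with locally nilpotent derivations $(\partial_j\phi)(u)=\phi(uF_j)$. The space $V(n\omega)^*$ is the common kernel of $\partial_i^{n+1}$ and of the $\partial_j$ with $j\neq i$. We may thus identify $\C[X]$ with the subring $\bigoplus_n V(n\omega)^*z^n$ of $U(\fn^-)^*[z]$.

For $N\in\cN$, Lusztig \cite{Lus00} defines $\delta_N\in U(\fn^-)^*$. Its value on $F_{j_r}\cdots F_{j_1}$ is the Euler characteristic of the variety of composition series of $N$ whose factors, read from the top, are $L_{j_1},\dots,L_{j_r}$. We need the following facts, each of which involves only a finite subgraph at a time.
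\begin{enumerate}
\item[(L1)] We have $\delta_{N\oplus N'}=\delta_N\delta_{N'}$. If $\dim\Ext^1(N,N')=1$, and $B,B'$ are the middle terms of the non-split extensions in the two directions, then $\delta_N\delta_{N'}=\delta_B+\delta_{B'}$, see \cite{GLS07}.
\item[(L2)] The $\delta_N$, for $N$ generic in an irreducible component of a module variety, form a basis of $U(\fn^-)^*$. Those with $N\in\cF$ and $\dim\tp N\leq n$ form a basis of $V(n\omega)^*$, see \cite[Sections 2, 3]{Lus00}.
\item[(L3)] Rigid modules have open orbits \cite{GLS06}. Hence non-isomorphic rigid modules give distinct elements of this basis.
\end{enumerate}

\subsection{The cluster character}

For $M\in\cC$, put $\Psi(M)=\delta_{\pi M}\,z^{\rk M}$. In particular, $\Psi(P)=z$.

\begin{theorem}\label{T:character}
The map $\Psi$ has the following properties.
\begin{enumerate}
\item Its values on the objects of rank $n$ lie in $\C[X]_n$ and span it. Its values on non-isomorphic rigid objects are linearly independent.
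\item It is a cluster character: $\Psi(M\oplus M')=\Psi(M)\Psi(M')$, and if $\dim\Ext^1_\cC(M,M')=1$ then $\Psi(M)\Psi(M')=\Psi(E)+\Psi(E')$, where $E,E'$ are the middle terms of the non-split conflations.
\item It is a bijection from the isomorphism classes of objects of rank one to the Pl\"ucker coordinates, taken up to scalars. These objects are rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\rk M=n$. The top of $\pi M$ consists of at most $n$ copies of $L_i$, and $L_i$ has no self-extensions. So no composition series of $\pi M$ starts with $L_j$ for $j\neq i$, or with $n+1$ copies of $L_i$. This gives $\delta_{\pi M}\in V(n\omega)^*$. By \eqref{eq:mult}, $M$ is determined by $\pi M$ and $\rk M$, and every pair with $\dim\tp\pi M\leq\rk M$ occurs. Now (1) follows from (L2) and (L3). Part (2) follows from (L1) and Theorem \ref{T:equivalence}, since rank is additive on conflations.

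For (3), let $N\in\cF$ be a quotient of $P$ with dimension vector $v$. Since $\Hom(N,N)$ embeds in $\Hom(P,N)$, formulas \eqref{eq:CB} and \eqref{eq:P} give
\[
0\leq\dim\Ext^1(N,N)\leq2v_i-(v,v)=|\omega|^2-|\omega-v|^2,
\]
where lengths are computed for some $\Delta_m$ supporting $N$. The Weyl orbit of a minuscule weight is the set of shortest vectors in its coset of the root lattice. Hence $N$ is rigid, $(v,v)=2v_i$, and $\omega-v$ is a weight of $V(\omega)$.

Suppose that $N'$ is another quotient of $P$ with dimension vector $v$. The spaces $\Hom(N,N')$ and $\Hom(N',N)$ have dimension at most $v_i$, and by \eqref{eq:CB} these dimensions add up to at least $2v_i$. So $\Hom(N,N')=\Hom(P,N')$. The surjection $P\to N'$ thus factors through $N$, and $N\cong N'$. There is therefore at most one object of rank one for each weight of $V(\omega)$. By (1), there is exactly one, and its character spans the corresponding weight space.
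\end{proof}

For $\bT$, the objects of rank one are the monomial ideals $I_\lambda$, where the monomials outside of $I_\lambda$ fill the Young diagram of $\lambda$. Composition series of $S/I_\lambda$ correspond to standard tableaux, and $\Psi(I_\lambda)=p_\lambda$. For $\bD$, they are the $I_\lambda$ with $\lambda$ self-conjugate.

\subsection{Cluster tilting subcategories}

A full subcategory $\cT$ of $\cC$ is \emph{cluster tilting} if it is functorially finite and
\[
\cT=\{M\mid\Ext^1_\cC(\cT,M)=0\}.
\]
By Theorem \ref{T:equivalence}, the order of the arguments does not matter.

For a Dynkin preprojective algebra, the torsion classes are in order preserving bijection with the Weyl group under the weak order \cite{Miz14}. They are the categories $\cC_w$ of \cite{GLS11}, and saturated chains of torsion classes correspond to reduced words. In this language, the results we need are as follows.

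\begin{theorem}[{\cite[Chapter III]{BIRS}, \cite[Sections 2, 3]{GLS11}}]\label{T:known}
Let $0=\cG_0\subset\dots\subset\cG_\ell=\cG$ be a saturated chain of torsion classes in $\md\Pi_m$.
\begin{enumerate}
\item Each $\cG_j$ is Frobenius. The projective objects of $\cG_1,\dots,\cG_\ell$ generate a cluster tilting subcategory of $\cG$.
\item A rigid subcategory of $\cG$ is cluster tilting if and only if it has $\ell$ indecomposable objects. Every object of $\cG$ then has a two-term resolution and a two-term coresolution by it.
\item A non-projective indecomposable $U$ of a cluster tilting subcategory has a unique mutation $U^*$, and $\dim\Ext^1(U,U^*)=1$. The two middle terms have no common summand, and the exchange matrices change by Fomin--Zelevinsky mutation.
\item The map $\delta$ sends the subcategory in (1) to a cluster. The resulting cluster algebra, with no variables inverted, is the span of the $\delta_N$ with $N\in\cG$.
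\end{enumerate}
\end{theorem}

Each $\cF_m$ is a torsion class in $\md\Pi_{m'}$ for all $m'\geq m$. We may therefore refine $(\cF_m)$ to a saturated chain $(\cG_j)$, which we now fix. For a cluster tilting subcategory $\cU$ of $\cF_m$, let $\cU_\infty$ be the additive closure of $\cU$ and of the projective objects of all $\cG_j\supseteq\cF_m$. Put $\widehat\cU=\pi^{-1}(\cU_\infty)$.

\begin{proposition}\label{P:ct}
For every $m'\geq m$, the subcategory $\cU_\infty\cap\cF_{m'}$ is cluster tilting in $\cF_{m'}$. Moreover, $\widehat\cU$ is cluster tilting in $\cC$.
\end{proposition}

\begin{proof}
A projective object of $\cG_j$ has no extensions with any object of $\cG_j$, so $\cU_\infty$ is rigid. In particular $\cU_\infty\cap\cF_m=\cU$. The indecomposables of $\cU_\infty$ outside of $\cF_m$ do not depend on $\cU$, and neither does the number of indecomposables of $\cU$. When $\cU$ comes from the chain $(\cG_j)$, the rigid subcategory $\cU_\infty\cap\cF_{m'}$ contains, and hence equals, a cluster tilting subcategory by Theorem \ref{T:known}(1). The first claim now follows for every $\cU$ from Theorem \ref{T:known}(2).

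By Theorem \ref{T:equivalence}, $\widehat\cU$ is rigid. Given $M\in\cC$, choose $m'\geq m$ with $\pi M\in\cF_{m'}$. If $\Ext^1_\cC(\widehat\cU,M)=0$, then the first claim gives $M\in\widehat\cU$. For arbitrary $M$, the two-term resolution and coresolution of $\pi M$ in $\cF_{m'}$ lift to conflations
\[
T_1\to T_0\to M,\qquad M\to T^0\to T^1,
\]
whose other terms lie in $\widehat\cU$. By rigidity, these provide right and left approximations.
\end{proof}

We write $\cT$ for the cluster tilting subcategory of $\cC$ given by the projective objects of all the $\cG_j$.

\begin{proposition}\label{P:rectangles}
For $G=\bT$, the indecomposable objects of $\cT$ are $S$ and the ideals $(x^a,y^b)$ with $a,b\geq1$.
\end{proposition}

\begin{proof}
An indecomposable projective object $N$ of $\cG_j$ is also injective. It is therefore the torsion part of an indecomposable injective module, and has simple socle. Its dual is cyclic, and so it is a shift of some $S/I_\lambda$. The corners of $\lambda$ have distinct degrees, whereas the top of $N$ lies in degree zero. Hence $\lambda$ is a rectangle and $N\cong S/(x^a,y^b)$.

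If $\Delta_m$ consists of the degrees $1-l,\dots,k-1$, then $\cF_m$ contains exactly $kl$ such modules. A cluster tilting subcategory of $\cF_m$ has $\dim\Gr(k,k+l)=kl$ indecomposables \cite{GLS08}, so all of them occur.
\end{proof}

\section{Mutations and symmetries}\label{S:mutation}

\subsection{Mutation}

In the finite case, the indecomposable projective objects of $\cC$ are the $R\otimes L_j$, for $j$ in the whole McKay graph, and $\rk(R\otimes L_j)=\dim L_j$. In the infinite case only one projective remains.

\begin{lemma}\label{L:projectives}
Let $G$ be infinite and $N\in\cF$ indecomposable. Then $N$ is not projective in $\cF_m$ for large $m$. Hence $P$ is the only indecomposable projective object of $\cC$.
\end{lemma}

\begin{proof}
If $N$ is projective in $\cF_m$, then it has simple socle $L_j$ and is the torsion part of the injective $\Pi_m$-module $Q$ with this socle. The torsion part contains the whole $L_i$-isotypic component of $Q$. So the multiplicity of $L_i$ in $N$ equals that of $L_j$ in $\Pi_me_i$. For each $r$, the module $S/\fm^r$ is a quotient of $\Pi_me_i$ once $m$ is large. As $L_j$ occurs in $\C[x,y]$ infinitely often, this multiplicity tends to infinity with $m$, which is impossible for a fixed $N$.
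\end{proof}

Let $T$ be a non-projective indecomposable of a subcategory of the form $\widehat\cU$. By Proposition \ref{P:ct} and Lemma \ref{L:projectives}, we may enlarge $m$ so that $\pi T$ is a non-projective object of $\cU\subseteq\cF_m$. Mutating $\cU$ at $\pi T$ gives a subcategory of the same form, in which $T$ is replaced by an indecomposable $T^*$. This is the only possible replacement, because any other would also be one in some $\cF_{m'}$. We obtain non-split conflations
\[
T\to E\to T^*,\qquad T^*\to E'\to T,
\]
and we define the exchange matrix by $b_{T',T}=[E:T']-[E':T']$. Its columns have finite support. An object is \emph{reachable} if it lies in a subcategory obtained from $\cT$ by finitely many mutations.

\begin{theorem}\label{T:mutation}
The characters of the indecomposables of $\cT$, together with the exchange matrix, form a seed whose frozen variables come from the projective objects. Let $\cA$ be its cluster algebra. Then $\Psi$ commutes with mutation, and it is a bijection from the isomorphism classes of reachable objects to the cluster monomials. Moreover,
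\[
\cA\subseteq\C[X]\subseteq\cA[z^{-1}].
\]
\end{theorem}

\begin{proof}
Algebraic independence and injectivity follow from Theorem \ref{T:character}(1), and Theorem \ref{T:character}(2) gives
\begin{equation}\label{eq:exchange}
\Psi(T)\Psi(T^*)=\Psi(E)+\Psi(E').
\end{equation}
By Theorem \ref{T:known}(3), it remains to control the summand $P$. We argue as in \cite[Section 10]{GLS08}.

For $0\neq\phi\in U(\fn^-)^*$, let $\deg\phi$ be the largest $r$ with $\partial_i^r\phi\neq0$. This is additive on products. For $N\in\cF$ we have $\deg\delta_N\leq\dim\tp N$, with equality for rigid $N$ by (L2) and (L3). So by \eqref{eq:mult}, the product $\delta_{\pi T}\delta_{\pi T^*}$ has degree $\rk T+\rk T^*=\rk E=\rk E'$. By \eqref{eq:exchange}, one of $\pi E$ and $\pi E'$ has a top of at least this dimension. Thus $P$ is not a summand of both $E$ and $E'$, and \eqref{eq:exchange} is the exchange relation of the seed.

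Each column satisfies $\sum_{T'}b_{T',T}\rk T'=0$, so rank is a grading of the seed, and $\rk T^*$ is the mutated degree. The mutated matrix and the exchange matrix of the mutated subcategory both satisfy this linear relation for the new ranks. They agree outside of the row of $P$ by Theorem \ref{T:known}(3). Since $\rk P=1$, they are equal.

Finally, Theorem \ref{T:known}(4) shows that $\cA$ and $\C[X]$ have the same image under $z\mapsto1$. Both rings are graded, and so they agree after inverting $z$.
\end{proof}

In the finite case, the cluster variables other than $z$ are the lifts of least degree of those of $\cF$. Thus $\cA$ is the cluster algebra of \cite[Section 10]{GLS08}.

\begin{cor}\label{C:Sato}
For $G=\bT$ we have $\cA=\C[X]$, with initial cluster given by the $p_\lambda$ for rectangular $\lambda$.
\end{cor}

\begin{proof}
By Proposition \ref{P:rectangles}, the seed attached to $\cC_m$ consists of the rectangular Pl\"ucker coordinates of a finite Grassmannian. Its cluster algebra is that of Scott \cite[Section 10.3]{GLS08}, and so it contains every Pl\"ucker coordinate of that Grassmannian \cite{Sco06}. The union of these algebras is $\C[X]$, and it is the direct limit considered in \cite{GK25}.
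\end{proof}

\begin{ex}
For $G=\bT$, mutation at $\fm=(x,y)$ produces $\fm^2$. The conflations are
\[
\fm^2\to(x^2,y)\oplus(x,y^2)\to\fm,\qquad
\fm\to S\oplus(x^2,y^2)\xrightarrow{(t,\,-1)}\fm^2.
\]
The exchange relation $p_{(1)}p_{(2,1)}=p_{(2)}p_{(1,1)}+p_\emptyset p_{(2,2)}$ is the Pl\"ucker relation which encodes the KP equation.
\end{ex}

\subsection{The cyclic shift and the twist}

We return to the finite case, and use three further results on $\cF$. Write $\Omega$ for the syzygy functor.
\begin{enumerate}
\item[(G1)] The stable image of the initial cluster tilting subcategory and its shift by $\Omega$ are related by mutations \cite[Section 13]{GLS11}.
\item[(G2)] For reachable $\cU$, each $\delta_N$ is given by the Fu--Keller formula \cite[Theorem 4]{GLS12}. It is a Laurent monomial, read off from a two-term approximation sequence of $N$, times a polynomial in the ratios of the two exchange monomials at each mutable object. The coefficients are the Euler characteristics of the submodule Grassmannians of $\Ext^1(\cU,N)$.
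\item[(G3)] After inverting the frozen variables of $\cF$, the rule $\delta_N\mapsto\delta_{\Omega N}/\delta_Q$, where $Q\to N$ is a projective cover in $\cF$, defines an automorphism $\eta$. It is the twist or its inverse, according to convention \cite[Theorem 6]{GLS12}.
\end{enumerate}

\begin{theorem}\label{T:symmetry}
Let $G$ be finite, and let $d$ be the order of $\chi$.
\begin{enumerate}
\item We have $\Omega^2\cong-\otimes\chi$ on $\underline\cC$, and hence $\Omega^{2d}\cong\mathrm{id}$ on $\underline\cF$.
\item The automorphism $\eta^{2d}$ multiplies each $\delta_N$ by a Laurent monomial in the frozen variables.
\item There is a graded automorphism $\sigma$ of $\C[X]$ with $\sigma\Psi(M)=\Psi(M\otimes\chi)$ for all $M\in\cC$. It has order $d$ and permutes the clusters of $\cA$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Eisenbud's periodicity \cite{Eis80}. Indeed, $M\in\cC$ has an equivariant free resolution $0\to K_1\to K_0\to M\to0$ over $S$. Since $\operatorname{Tor}_1^S(R,M)=M\otimes\chi$, tensoring with $R$ gives an exact sequence
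\[
0\to M\otimes\chi\to K_1/fK_1\to K_0/fK_0\to M\to0,
\]
which is natural up to homotopy. Now apply Corollary \ref{C:stable}. Part (2) follows by iterating (G3), as $\eta$ inverts the frozen variables.

For (3), the subcategory $\cT\otimes\chi$ is reachable by (1) and (G1), because $\Omega$ commutes with mutation. Since $-\otimes\chi$ is an exact autoequivalence preserving rank, $\cT\otimes\chi$ has the same exchange matrix as $\cT$. Hence $\Psi(T)\mapsto\Psi(T\otimes\chi)$, for $T\in\cT$, defines a graded automorphism $\sigma$ of $\cA$ which permutes the clusters. We extend it to the field of fractions.

Lift the approximation sequence in (G2) to $\cC$. This gives the Fu--Keller formula for $\Psi(M)$ with respect to any reachable subcategory, because both sides are homogeneous of degree $\rk M$ and agree at $z=1$. The autoequivalence carries the formula for $M$ and $\cT$ to the formula for $M\otimes\chi$ and $\cT\otimes\chi$. So $\sigma\Psi(M)=\Psi(M\otimes\chi)$ for all $M$. By Theorem \ref{T:character}(1), $\sigma$ preserves $\C[X]$ and $\sigma^d=1$. The order is exactly $d$, since the rigid objects $P\otimes\chi^r$ with $0\leq r<d$ are pairwise non-isomorphic.
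\end{proof}

\begin{ex}
For the octahedral curve $xy(x^4-y^4)=0$ there are $56$ modules of rank one, and a cluster tilting subcategory has $28$ indecomposables. Eight of these are projective, of ranks $1,1,2,2,2,3,3,4$. The involution $\sigma$ permutes the corresponding frozen variables by the symmetry of the affine diagram $\widetilde E_7$.
\end{ex}

\appendix

\section{The curves in Table \ref{table}}\label{A:table}

For the cyclic group, $S^G$ is topologically generated by $x^n$, $y^n$ and $t=xy$. Modulo $f=x^k-y^{n-k}$ we have $x^n=t^{n-k}$ and $y^n=t^k$, so $R^G=\C[[t]]$. The values $0<k<n$ give all non-trivial characters. The other curves are unions of lines.

\begin{lemma}\label{L:lines}
Let $f$ define a reduced union of lines forming a single $G$-orbit, and let $e$ be the order of the stabiliser of one of them. If some invariant form $t$ of degree $e$ is non-zero on this line, then $R^G=\C[[t]]$.
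\end{lemma}

\begin{proof}
Since $G$ acts freely away from the origin, the stabiliser acts faithfully on the line. If $u$ is a coordinate on it, restriction embeds $R^G$ in $\C[[u^e]]$. The form $t$ restricts to a non-zero multiple of $u^e$.
\end{proof}

The binary dihedral group of order $4m$, with $m\geq2$, is generated by
\[
\alpha\colon(x,y)\mapsto(\zeta x,\zeta^{-1}y),\qquad\beta\colon(x,y)\mapsto(y,-x),
\]
where $\zeta$ has order $2m$. For $f=xy$, take $e=2m$ and $t=x^{2m}+y^{2m}$. Here $\chi(\alpha)=1$ and $\chi(\beta)=-1$. For $f=x^m\pm(\sqrt{-1}\,y)^m$, take $e=4$ and $t=x^2y^2$. Here $\chi(\alpha)=-1$ and $\chi(\beta)=\pm(-\sqrt{-1})^m$. These are the three non-trivial linear characters.

For the remaining groups we use Klein's forms \cite{Kle84}
\[
f_\pm=x^4\pm2\sqrt{-3}\,x^2y^2+y^4,\qquad f_6=xy(x^4-y^4),\qquad f_8=f_+f_-=x^8+14x^4y^4+y^8.
\]
They vanish on the vertices of two opposite tetrahedra, an octahedron and a cube respectively. The binary tetrahedral group fixes $f_6$ and $f_8$, so Lemma \ref{L:lines} applies to $f_\pm$ with $e=6$ and $t=f_6$. The two characters are non-trivial by the first part of Proposition \ref{P:curves}, and they are mutually inverse. They are therefore the two characters of order three. The binary octahedral group fixes $f_8$, so the lemma applies to $f_6$ with $e=8$ and $t=f_8$. This gives its unique non-trivial linear character. The binary icosahedral group has no such character, just as $E_8$ has no minuscule vertex.

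\begin{thebibliography}{ACFGS}

\bibitem[ACFGS]{ACFGS} J. August, M.-W. Cheung, E. Faber, S. Gratz and S. Schroll, \emph{Categories for Grassmannian cluster algebras of infinite rank}, Int. Math. Res. Not. (2024).

\bibitem[BIRS]{BIRS} A. B. Buan, O. Iyama, I. Reiten and J. Scott, \emph{Cluster structures for 2-Calabi--Yau categories and unipotent groups}, Compos. Math. 145 (2009).

\bibitem[CB00]{CB00} W. Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. 122 (2000).

\bibitem[CBH98]{CBH98} W. Crawley-Boevey and M. P. Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. 92 (1998).

\bibitem[DI16]{DI16} L. Demonet and O. Iyama, \emph{Lifting preprojective algebras to orders and categorifying partial flag varieties}, Algebra Number Theory 10 (2016).

\bibitem[Eis80]{Eis80} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980).

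\bibitem[GLS06]{GLS06} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Rigid modules over preprojective algebras}, Invent. Math. 165 (2006).

\bibitem[GLS07]{GLS07} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Semicanonical bases and preprojective algebras II: a multiplication formula}, Compos. Math. 143 (2007).

\bibitem[GLS08]{GLS08} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Partial flag varieties and preprojective algebras}, Ann. Inst. Fourier 58 (2008).

\bibitem[GLS11]{GLS11} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Kac--Moody groups and cluster algebras}, Adv. Math. 228 (2011).

\bibitem[GLS12]{GLS12} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Generic bases for cluster algebras and the Chamber Ansatz}, J. Amer. Math. Soc. 25 (2012).

\bibitem[GK25]{GK25} S. Gratz and C. Korff, \emph{Ind-cluster algebras and infinite Grassmannians}, preprint (2025).

\bibitem[JKS16]{JKS16} B. T. Jensen, A. D. King and X. Su, \emph{A categorification of Grassmannian cluster algebras}, Proc. Lond. Math. Soc. 113 (2016).

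\bibitem[Kle84]{Kle84} F. Klein, \emph{Vorlesungen \"uber das Ikosaeder}, Teubner, Leipzig, 1884.

\bibitem[Lus00]{Lus00} G. Lusztig, \emph{Semicanonical bases arising from enveloping algebras}, Adv. Math. 151 (2000).

\bibitem[MS16]{MS16} B. R. Marsh and J. Scott, \emph{Twists of Pl\"ucker coordinates as dimer partition functions}, Comm. Math. Phys. 341 (2016).

\bibitem[Miz14]{Miz14} Y. Mizuno, \emph{Classifying $\tau$-tilting modules over preprojective algebras of Dynkin type}, Math. Z. 277 (2014).

\bibitem[Nak94]{Nak94} H. Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. 76 (1994).

\bibitem[Sco06]{Sco06} J. Scott, \emph{Grassmannians and cluster algebras}, Proc. London Math. Soc. 92 (2006).

\end{thebibliography}

\end{document}
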